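\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathsf{e}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oW}{\overline{W}}

\title{Signed Polyhedra, Pass Moves, and the Number of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of prime links with crossing number $n$ grows exponentially, at an unknown rate. Welsh bounded this rate by $13.5$ in 1992, and Stoimenow by $10.399$ in 2004. We prove that there are at most $9.39^n$ prime links with crossing number $n$, and $O(9.39^n)$ knots, whether prime or not.

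We first use pass moves to choose a minimal diagram whose basic polyhedra have no triangular face with two crossings of opposite signs. We then encode these polyhedra by binary trees, in which many of the forbidden triangles can be recognized locally. The bound follows from two inequalities between explicit $4\times4$ matrices.
\end{abstract}

\section{Introduction}

\paragraph{Signed Polyhedra.}
A \emph{polyhedron} is a simple 3-connected graph embedded in the oriented sphere, with one directed edge distinguished as the \emph{root}. Polyhedra are considered up to orientation-preserving homeomorphism. Tutte \cite{Tutte} determined the number $p_m$ of polyhedra with $m$ edges, which satisfies $p_m^{1/m}\to4$. Starting at $m=6$, the sequence is
\begin{equation*}
  1,\ 0,\ 4,\ 6,\ 24,\ 66,\ 214,\ 676,\ 2209,\ 7296,\ \dots
\end{equation*}

A polyhedron is \emph{signed} if every edge other than the root carries a label from $\Lambda=\{+,-,0\}$. A triangular face is \emph{mixed} if it does not contain the root and has both a side labeled $+$ and a side labeled $-$. A signed polyhedron without mixed faces is \emph{admissible}. For example, only two of the 32 ways to label a tetrahedron with $+$ and $-$ are admissible.

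Throughout the paper we fix the constants
\begin{equation*}
  z=0.1065,\qquad b=0.0675,\qquad y=2z+b=0.2805.
\end{equation*}
The labels have weights $w_+=w_-=z$ and $w_0=b$, and the \emph{weight} of a labeled object is the product of the weights of its labels. Since $y>1/4$, the total weight $\sum_m p_my^{m-1}$ of all signed polyhedra is infinite. In Sections~\ref{sec:encoding} and~\ref{sec:trees} we show that excluding mixed faces makes it finite, and even small.

\begin{theorem}\label{thm:poly}
  The total weight of all admissible signed polyhedra is at most $0.004$.
\end{theorem}

\paragraph{Knots and Links.}
We consider unoriented links in $S^3$ up to ambient isotopy, so a chiral link and its mirror image are counted separately. A diagram of a link is \emph{minimal} if it has as few crossings as possible, and this number of crossings is the \emph{crossing number}. A link is \emph{prime} if it is non-trivial, non-split, and not a non-trivial connected sum. Let $L_n$ be the number of prime links with crossing number $n$.

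The problem of how fast the numbers of knots and links grow was studied by Ernst and Sumners \cite{ES}, who obtained an exponential lower bound from rational knots. Welsh \cite{Welsh} proved $\limsup L_n^{1/n}\le13.5$ by counting planar maps. Sundberg and Thistlethwaite \cite{ST} showed that the number of prime \emph{alternating} links has growth rate exactly $(101+\sqrt{21001})/40\approx6.1479$. By adapting their method, Stoimenow \cite{Stoimenow} obtained
\begin{equation*}
  \limsup_{n\to\infty}L_n^{1/n}\le\frac{91+\sqrt{13681}}{20}\approx10.3983.
\end{equation*}
As far as we know, this has remained the best upper bound, also for knots. In Section~\ref{sec:normal} we deduce the following from Theorem~\ref{thm:poly}.

\begin{theorem}\label{thm:links}
  For every $n$ we have $L_n\le z^{-n}\le9.39^n$.
\end{theorem}

The proof also covers composite knots, without any assumption on the additivity of the crossing number.

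\begin{corollary}\label{cor:knots}
  The number of knots with crossing number $n$ is $O(9.39^n)$.
\end{corollary}

These results do not determine the growth rate, and a gap to the lower bound $6.1479$ for links remains. We do not expect the constant $9.39$ to be optimal.

\paragraph{Pass Moves.}
As in \cite{ST,Stoimenow}, we decompose a diagram into sums of tangles and basic polyhedra in the sense of Conway \cite{Conway}, and we normalize the sums by flypes and by cancelling crossings. If every way of filling a polyhedron is allowed, then the total weight of the tangles placed on one edge cannot exceed $1/4$. This threshold is the source of Stoimenow's constant.

To get past it, we also normalize the polyhedra. For this we use pass moves, a standard tool for removing duplicates from knot tables \cite{HTW}. On signed graphs they act as star--triangle transformations, in the same way as the third Reidemeister move \cite{GK}. The polyhedra that survive are counted by means of a bijection of Fusy, Poulalhon, and Schaeffer \cite{FPS}. What we add is the normal form, and the observation that this bijection exposes a large part of the triangular faces together with their labels.

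\section{Normal Diagrams}\label{sec:normal}

Shade the regions of a connected diagram like a checkerboard. The \emph{Tait graph} has a vertex in each shaded region and an edge through each crossing. An edge is positive if the upper strand sweeps over the shaded regions when it is turned counterclockwise, and negative otherwise. This signed plane graph determines the diagram. The opposite shading yields the dual graph with all signs reversed.

A connected graph is \emph{nonseparable} if it has no loop and no cut vertex. We call a link \emph{diagram-prime} if its crossing number is at least $2$ and all its minimal diagrams are connected and have nonseparable Tait graphs.

Every prime link is diagram-prime. Indeed, its diagrams are connected, and a loop or cut vertex gives a circle that meets the diagram in two points and has crossings on both sides. One side represents an unknotted arc, so its crossings can be removed.

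A \emph{network} is obtained from a nonseparable signed plane graph with at least two edges by deleting a directed root edge, whose ends become the \emph{poles}. It represents a tangle with four ends. We write $N^*$ for the network of the same tangle under the opposite shading, that is, for the dual of $N$ with all signs reversed. It is classical \cite{Trakh,Tutte} that every network arises in exactly one of the following ways.\footnote{For each polyhedron we fix a direction of every edge, which determines how the poles of a substituted network are attached.}
\begin{itemize}
  \item It is a single edge.
  \item It is a \emph{series} composition of a sequence of at least two networks, none of which is series.
  \item It is a \emph{parallel} composition of a sequence of at least two networks, none of which is parallel.
  \item It is \emph{polyhedral}: it is obtained from a polyhedron, its \emph{skeleton}, by deleting the root and substituting a network for every other edge.
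\end{itemize}
The networks used in such a step are called \emph{parts}. By decomposing the parts recursively, we obtain a tree whose leaves are the edges and whose \emph{nodes} are series, parallel, or polyhedral. We sign each skeleton by labeling an edge with the sign of its part if that part is a single edge, and with $0$ otherwise.

Let $\psi(N)$ be the sum of $m-3$ over all polyhedral nodes of $N$, where $m$ is the number of edges of the skeleton, including its root.

\begin{observation}\label{obs:psi}
  The quantity $\psi$ has the following properties.
  \begin{enumerate}[(a)]
    \item It is invariant under reflection and duality. If $N$ arises by substituting networks $N_f$ for the edges $f$ of a network $K$, then $\psi(N)=\psi(K)+\sum_f\psi(N_f)$.
    \item If $K$ has $m-1\ge5$ edges, then $\psi(K)\le m-3$, with equality only if $K$ together with its root is a polyhedron.
  \end{enumerate}
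\end{observation}
\begin{proof}
  Reflection and duality act on each skeleton separately, and a substitution can only merge series nodes or parallel nodes. This gives (a).

  For (b), let each node contribute its number of parts minus one. These contributions add up to $m-2$. A polyhedral node contributes one more than it does to $\psi$, and every other node contributes at least $1$. Hence $\psi(K)$ is at most $m-2$ minus the number of nodes. Equality in (b) therefore forces a single node, which is polyhedral since $m-3>0$.
\end{proof}

We use three moves on Tait graphs, none of which changes the link.
\begin{description}
  \item[Cancellation.] Two edges of opposite signs that bound a face, or that meet in a vertex of degree two, can be eliminated by the second Reidemeister move.
  \item[Flype.] In a series or parallel composition, a single edge can change places with a neighboring network. That network is reflected as a plane graph and keeps its signs.
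  \item[Pass.] Suppose that a face is bounded by two edges $uw$ and $vw$ of opposite signs and by one side of a network $N$ with poles $u$ and $v$. Then we may delete $uw$, $vw$, and $N$, and insert a new vertex $x$, two edges $xu$ and $xv$, and the network $N^*$ with poles $x$ and $w$.
\end{description}

To justify the pass, draw the tangle of $N$ as a box with two legs on top and two at the bottom, with the region $u$ on its left and $v$ on its right. The crossings $uw$ and $vw$ lie on a horizontal strand that crosses the two top legs. Since their signs differ, the strand runs over both legs or under both. It can thus be moved across the box to the bottom legs, where it forms the crossings $xu$ and $xv$. The region $w$ now reaches the top of the box, and the new region $x$ touches its bottom. Inside the box, the shading is reversed.

Flypes and passes preserve the number of crossings.

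\begin{definition}
  A network is \emph{normal} if its nodes satisfy the following conditions.
  \begin{enumerate}[(N1)]
    \item At a series or parallel node, the parts that are single edges come first, and they all have the same sign.
    \item If a series or parallel node has a single edge as a part, then none of its series or parallel parts has a single edge of the opposite sign as a part.
    \item The signed skeleton of every polyhedral node is admissible.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:normal}
  Every diagram-prime link has a minimal diagram whose Tait graph consists of a root edge and a normal network.
\end{lemma}
\begin{proof}
  We first check that the conditions on signs in (N1) and (N2) hold in every minimal diagram, for every choice of root. For (N1), two edges of opposite signs could be brought together by flypes and then cancelled.

  For (N2), by changing the shading if necessary, we may assume that the node is parallel. Suppose that its parts include an edge $uw$ and a series network which has an edge of the opposite sign as a part. By flypes we can arrange that these two parts are neighbors, and that the series network consists of the second edge, say $wv$, followed by a network with poles $v$ and $u$. A pass now leaves $v$ with degree one. We obtain a minimal diagram with a separable Tait graph, a contradiction.

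  Among all rooted Tait graphs of minimal diagrams, choose one whose network minimizes $\psi$. We process its nodes from the top down, always preserving $\psi$. At a series or parallel node, we use flypes to move the single edges to the front.

  At a polyhedral node, suppose that the skeleton $H$, with $m$ edges, has a mixed face. We apply a pass, taking for $N$ the part on the third side of that face. This replaces the triangle in $H$ by a star, giving a rooted plane graph $H'$ with $m$ edges and one more vertex. The networks substituted into $H'$ are the same as before, except that $N$ has become $N^*$.

  The new diagram is minimal. Hence its Tait graph is nonseparable, and so is $H'$. If $H'$ were not a polyhedron, then $\psi$ would have decreased by Observation~\ref{obs:psi}. So $H'$ is the new skeleton of the node, and $\psi$ is unchanged. As each such step adds a vertex to a skeleton with $m$ edges, after finitely many steps no mixed face is left.

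  Moves at a node affect only that node and its descendants, and they do not change the type of the node. They therefore preserve the order of the single edges and the signed skeletons at all nodes processed earlier. In the end, the network is normal.
\end{proof}

Next we give a network with $j$ edges the weight $z^j$. The following lemma is the only place where Theorem~\ref{thm:poly} is used.

\begin{lemma}\label{lem:networks}
  The total weight of all normal networks is at most $y$.
\end{lemma}
\begin{proof}
  Let $h=0.0152$, $k=0.00135$, and $q=0.004$, so that $4h+2k+q=b$. Divide the normal series networks into three classes, according to whether their parts include positive edges, negative edges, or no single edges. Do the same for parallel networks.

  We show by induction on $j$ that the following bounds hold for networks with at most $j$ edges.
  \begin{itemize}
    \item Each of the four classes with single edges has weight at most $h$.
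    \item Each of the two classes without single edges has weight at most $k$.
    \item The normal polyhedral networks have weight at most $q$.
  \end{itemize}
  Parts of normal networks are normal and have fewer edges, so the induction hypothesis applies to them.

  Consider a series network with positive edges. By (N1) and (N2), it consists of at least one positive edge, followed by a possibly empty sequence of parts from three classes of total weight at most $h+k+q$. After excluding the single edge, we get the bound
  \begin{equation*}
    \frac{z}{(1-z)(1-h-k-q)}-z=0.015195\ldots<h.
  \end{equation*}
  A series network without single edges is a sequence of at least two parallel or polyhedral parts. This gives the bound
  \begin{equation*}
    \frac{(2h+k+q)^2}{1-2h-k-q}=0.001325\ldots<k.
  \end{equation*}
  The other series and parallel classes are symmetric to these two.

  A polyhedral network is determined by its signed skeleton and by the parts on the edges labeled $0$. For each such edge, the possible parts have total weight at most $4h+2k+q=b$. By (N3) and Theorem~\ref{thm:poly}, the class has weight at most $q$. This completes the induction.

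  Adding the two single edges gives a total of at most $2z+b=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links} and Corollary~\ref{cor:knots}]
  Let $D_n\ge L_n$ be the number of diagram-prime links with crossing number $n$. By Lemma~\ref{lem:normal}, each of them is determined by a sign and a normal network with $n-1$ edges. Lemma~\ref{lem:networks} gives
  \begin{equation}\label{eq:total}
    \sum_n D_nz^n\le2zy<1.
  \end{equation}
  Since $1/z<9.39$, the theorem follows.

  If a non-trivial knot is not diagram-prime, then one of its minimal diagrams is a connected sum of two diagrams with fewer crossings, both of which must be minimal. By induction, every oriented knot with crossing number $n$ is a connected sum of oriented diagram-prime knots whose crossing numbers add up to $n$. The knot is determined by the multiset of these summands. The number of such knots is thus at most $z^{-n}\prod_j(1-z^j)^{-2D_j}$, and the product converges by \eqref{eq:total}.
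\end{proof}

\section{Encoding Signed Polyhedra}\label{sec:encoding}

The \emph{angular map} of a polyhedron $H$ has a white vertex for each vertex of $H$, a black vertex for each face of $H$, and an edge for each incidence between the two. Its faces are quadrangles, which correspond to the edges of $H$. It determines $H$, and all its 4-cycles bound faces \cite[Section~3.1]{FPS}.

A \emph{binary tree} is an unrooted plane tree in which every node has degree three. Here we count pendant half-edges, called \emph{stems}, as well as \emph{entire edges} between two nodes. Walking counterclockwise around the tree, we meet each stem once and each of the two sides of an entire edge once. Between any two consecutive items lies a \emph{corner} of a node.

The \emph{closure} of a binary tree is defined as follows. Whenever a stem is directly followed by three sides of entire edges along the outer face, we attach it to the far end of the third side. This closes a quadrangle and turns the stem into an entire edge. When no such step remains, we draw a hexagon around the map and attach the remaining stems to its vertices, in the unique way that makes all inner faces quadrangles.

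\begin{theorem}[{Fusy, Poulalhon, Schaeffer \cite[Theorem~1.1 and Section~4]{FPS}}]\label{thm:fps}
  The closure is a bijection between binary trees with $j$ nodes and unrooted dissections of a hexagon into quadrangles that have $j$ inner vertices and no non-facial 4-cycle.
\end{theorem}

The inner faces of the closure correspond bijectively to the stems. Namely, let $f(s)$ be the quadrangle closed by the stem $s$, or, if $s$ is attached to the hexagon, the quadrangle between $s$ and the next such stem.

\begin{observation}\label{obs:corner}
  Suppose that a corner of a binary tree is preceded by a stem $s$ and then by at most two sides of entire edges. Then no stem is attached in this corner during the closure, and the corner lies in $f(s)$.
\end{observation}
\begin{proof}
  As long as $s$ is a stem, no other stem can reach past it, so the corner and the sides between $s$ and the corner are left untouched. If $s$ closes a quadrangle, then it uses three sides, and the corner lies inside that quadrangle. Otherwise the corner survives until the last step, in which stems are attached only to the hexagon. It then lies between $s$ and the next stem.
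\end{proof}

From now on, the nodes of a tree are properly colored black and white, and its stems are labeled by elements of $\Lambda$. The \emph{contour word} records the label of each stem and a letter $\e$ for each side of an entire edge, in the order of the walk.

A corner \emph{sees} $\lambda\in\Lambda$ if the letters before it end in $\lambda$, $\lambda\e$, or $\lambda\e\e$. Otherwise it sees the symbol $*$. For $i,\mu,\nu\in\Lambda\cup\{*\}$, let
\begin{equation*}
  \chi(i,\mu,\nu)=
  \begin{cases}
    0 & \text{if $i,\mu,\nu$ include $+$ and $-$, but not $*$,}\\
    1 & \text{otherwise.}
  \end{cases}
\end{equation*}
A black node is \emph{bad} if $\chi$ vanishes on the three symbols that its corners see. A tree is \emph{good} if it has no bad node.

Cutting an entire edge produces two \emph{planted trees}, one with a black root and one with a white root. A planted tree has a left part and a right part, each of which is a stem or a planted tree of the other color. Its contour word is $\e\,LR\,\e$, where $L$ and $R$ are the words of the parts. We read this word linearly, so that a corner with no label before it sees $*$. Let $\beta$ and $\omega$ be the total weights of the good planted trees with black and white roots, respectively.

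Finally, let $Q_m$ be the total weight of the admissible signed polyhedra with $m$ edges.

\begin{lemma}\label{lem:encoding}
  We have $\sum_{m\ge6}(m-5)\,Q_m\le3y\beta\omega$.
\end{lemma}
\begin{proof}
  We encode an admissible signed polyhedron $H$ with $m$ edges in $m-5$ different ways.

  \paragraph{From polyhedra to trees.}
  In the angular map of $H$, delete the edge that joins the origin of the root to the face on the left of the root. Two quadrangles merge into a hexagon, which we take as the outer face. One of them corresponds to the root, and the other carries a label $\lambda$.

  The angular map has $m+2$ vertices. By Theorem~\ref{thm:fps}, the resulting dissection is therefore the closure of a binary tree $T$ with $m-4$ nodes and $m-5$ entire edges. The nodes inherit their colors, and each stem $s$ receives the label of the edge of $H$ that corresponds to $f(s)$.

  The tree $T$ is good. Indeed, by Observation~\ref{obs:corner}, a bad node would have degree three in the angular map, and its three quadrangles would be inner faces carrying the labels that its corners see. It would thus be a mixed face of $H$.

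  Now cut any entire edge of $T$. In the two planted trees, each corner sees either the same symbol as before or $*$, so both trees are good. The weight of $H$ is the product of their weights and $w_\lambda$.

  \paragraph{From trees to polyhedra.}
  Given the two planted trees, we glue them and form the closure. To recover the angular map and its root, it suffices to know which of the three black vertices of the hexagon was an end of the deleted edge, because the other end is the opposite vertex. Together with $\lambda$, this determines $H$, its labels, and the edge of its angular map that was cut.

  A rooted map has no non-trivial automorphism, so the $m-5$ cuts give distinct codes. The total weight of all codes is at most $3\cdot y\cdot\beta\cdot\omega$.
\end{proof}

\section{Good Trees}\label{sec:trees}

It remains to bound $\beta$ and $\omega$, and to treat small polyhedra, for which Lemma~\ref{lem:encoding} is wasteful. In this section, matrices are indexed by $+,-,0,*$ in this order, inequalities between matrices are entrywise, and $w_*=0$.

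When a planted tree is part of a larger tree, the letters before its word affect at most one of its black corners. If the root is black, this is the first corner of the root. If the root is white and its left part is not a stem, it is the first corner of the left child. Every other black corner is preceded, within the word, by a label or by three letters $\e$. We say that the tree is \emph{good for input $i$} if it has no bad node when this one corner is declared to see $i$. Good trees are exactly those that are good for input $*$.

We also define an \emph{output}, which is the symbol seen by the next black corner after the tree.
\begin{itemize}
  \item The output of a stem is its label.
  \item The output of a tree with a black root is the label of its right part if that part is a stem, and $*$ otherwise.
  \item The output of a tree with a white root is the output of its right part.
\end{itemize}
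Let $B(i,o)$ and $W(i,o)$ be the total weights of the planted trees with black and white roots, respectively, that are good for input $i$ and have output $o$. Put $C(i,o)=w_o+B(i,o)$, which accounts for all possible parts of a white root.

\begin{lemma}\label{lem:system}
  We have $W=C^2$ and $C=\Phi(W)$, where
  \begin{align*}
    \Phi(W)(i,o)&=w_o\Bigl(1+\sum_\mu\chi(i,\mu,o)\bigl(w_\mu+W(*,\mu)\bigr)\Bigr)\qquad\text{for }o\in\Lambda,\\
    \Phi(W)(i,*)&=\sum_{\mu,\nu}\chi(i,\mu,\nu)\bigl(w_\mu W(\mu,\nu)+W(*,\mu)\,W(*,\nu)\bigr).
  \end{align*}
\end{lemma}
\begin{proof}
  At a white root, the input is passed to the left part, and the output of the left part is the input of the right part. The root imposes no condition, so $W=C^2$.

  At a black root, the first corner sees the input $i$. The other two corners see the outputs $\mu$ and $\nu$ of the left and right parts, so the root is not bad if and only if $\chi(i,\mu,\nu)=1$.

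  The left part is either a stem, of weight $w_\mu$, or a tree with a white root. In the second case it is preceded by $\e$, so its input is $*$ and it contributes $W(*,\mu)$.

  If the right part is a stem, then $\nu=o\in\Lambda$, which gives the first formula. Otherwise the output is $*$. The input of the right part is then $\mu$ if the left part is a stem, and $*$ if the word of the left part ends in $\e$. This gives the second formula.
\end{proof}

\begin{lemma}\label{lem:trees}
  We have $\beta\le0.2562$ and $\omega\le0.2394$.
\end{lemma}
\begin{proof}
  Consider the matrices
  \begin{equation*}
    \oC=10^{-4}\begin{pmatrix}
      1429&1109&906&605\\
      1109&1429&906&605\\
      1429&1429&1027&880\\
      1620&1620&1027&1100
    \end{pmatrix},\quad
    \oW=10^{-4}\begin{pmatrix}
      555&545&386&300\\
      545&555&386&300\\
      653&653&455&361\\
      737&737&512&408
    \end{pmatrix}.
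  \end{equation*}
  Direct evaluation, recorded in Table~\ref{tab:check}, shows that $\oC^{\,2}\le\oW$ and $\Phi(\oW)\le\oC$.

  The equations of Lemma~\ref{lem:system} have non-negative coefficients, and they express trees of height at most $j+1$ in terms of trees of height at most $j$. By induction on the height, all truncations of $C$ and $W$ are bounded by $\oC$ and $\oW$. Hence $C\le\oC$ and $W\le\oW$.

  Summing the last rows gives $y+\beta\le0.5367$ and $\omega\le0.2394$.
\end{proof}

\begin{lemma}\label{lem:small}
  For all $m$ we have $Q_m\le\frac58\,p_my^{m-1}$, and for $m\in\{6,8\}$ we have $Q_m\le\frac14\,p_my^{m-1}$.
\end{lemma}
\begin{proof}
  Label the non-root edges of a polyhedron independently, using each of $+$ and $-$ with probability $r=z/y$. The admissible labelings then have total weight $y^{m-1}$ times the probability that no face is mixed.

  Consider a triangular face that does not contain the root, and condition on the label of one side. The face is not mixed with probability $(1-r)^2$ if this label is a sign, and $1-2r^2$ if it is $0$. Two faces of a polyhedron share at most one edge. If two such triangles share an edge, then neither is mixed with probability
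  \begin{equation*}
    2r(1-r)^4+(1-2r)(1-2r^2)^2=0.2343\ldots<\tfrac14.
  \end{equation*}
  If they share no edge, the probability is no larger, by the Cauchy--Schwarz inequality.

  Let the polyhedron have $V$ vertices and $F$ faces, of which $t$ are triangles. Then $V+F=m+2$ and $2m\ge3t+4(F-t)$. If $F\ge V$, it follows that $t\ge4F-2m\ge4$, so at least two triangles do not contain the root.

  By duality, at least half of all polyhedra with $m$ edges satisfy $F\ge V$. This gives the factor $\frac12\cdot\frac14+\frac12=\frac58$. For $m\in\{6,8\}$, the inequalities $V,F\le2m/3$ force $V=F$, which gives the factor $\frac14$.
\end{proof}

We can now prove the bound that was used in Section~\ref{sec:normal}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
  By Lemmas~\ref{lem:encoding} and~\ref{lem:trees},
  \begin{equation*}
    \sum_{m\ge6}(m-5)\,Q_m\le3\cdot0.2805\cdot0.2562\cdot0.2394<0.052.
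  \end{equation*}
  The values in Table~\ref{tab:poly} give
  \begin{equation*}
    \sum_{m=6}^{8}(25-m)\,p_my^{m-1}<0.0424,\qquad
    \sum_{m=9}^{24}(25-m)\,p_my^{m-1}<0.0230.
  \end{equation*}
  Using Lemma~\ref{lem:small} and $p_7=0$, we conclude that
  \begin{align*}
    20\sum_{m\ge6}Q_m&\le\sum_{m\ge6}(m-5)\,Q_m+\sum_{m=6}^{24}(25-m)\,Q_m\\
    &<0.052+\tfrac14\cdot0.0424+\tfrac58\cdot0.0230<0.08.\qedhere
  \end{align*}
\end{proof}

\appendix
\section{Numerical Values}

Table~\ref{tab:check} lists the two matrices evaluated in Lemma~\ref{lem:trees}. The row for $i=-$ is obtained from the row for $i=+$ by exchanging the first two entries. Table~\ref{tab:poly} lists the terms used in the proof of Theorem~\ref{thm:poly}, with the numbers $p_m$ from \cite{Tutte,OEIS}. All decimals in both tables are rounded up.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\toprule
 & & $o=+$ & $o=-$ & $o=0$ & $o=*$\\
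\midrule
$\oC^{\,2}(i,o)$ & $i=+$ & 0.05547 & 0.05445 & 0.03852 & 0.02999\\
                 & $i=0$ & 0.06520 & 0.06520 & 0.04548 & 0.03601\\
                 & $i=*$ & 0.07362 & 0.07362 & 0.05120 & 0.04074\\
\midrule
$\Phi(\oW)(i,o)$ & $i=+$ & 0.14268 & 0.11085 & 0.09043 & 0.05980\\
                 & $i=0$ & 0.14268 & 0.14268 & 0.10260 & 0.08721\\
                 & $i=*$ & 0.16187 & 0.16187 & 0.10260 & 0.10968\\
\bottomrule
\end{tabular}
\caption{Verification of $\oC^{\,2}\le\oW$ and $\Phi(\oW)\le\oC$.}
\label{tab:check}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{rrr@{\qquad}rrr}
\toprule
$m$ & $p_m$ & $10^4p_my^{m-1}$ & $m$ & $p_m$ & $10^4p_my^{m-1}$\\
\midrule
 6 &    1 & 17.37 & 16 &     24460 & 1.29\\
 8 &    4 &  5.47 & 17 &     82926 & 1.22\\
 9 &    6 &  2.30 & 18 &    284068 & 1.18\\
10 &   24 &  2.58 & 19 &    981882 & 1.14\\
11 &   66 &  2.00 & 20 &   3421318 & 1.11\\
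12 &  214 &  1.81 & 21 &  12007554 & 1.10\\
13 &  676 &  1.61 & 22 &  42416488 & 1.09\\
14 & 2209 &  1.48 & 23 & 150718770 & 1.08\\
15 & 7296 &  1.37 & 24 & 538421590 & 1.09\\
\bottomrule
\end{tabular}
\caption{Polyhedra with at most 24 edges.}
\label{tab:poly}
\end{table}

\end{document}
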